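\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\def\QQ{{\mathbb Q}}\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\TT{{\mathbb T}}
\def\cP{\mathcal P}\def\cE{\mathcal E}\def\cO{\mathcal O}\def\cT{\mathcal T}
\def\cF{\mathcal F}\def\cZ{\mathcal Z}\def\cJ{\mathcal J}
\def\fN{\mathfrak N}\def\fX{\mathfrak X}\def\fB{\mathfrak B}\def\fU{\mathfrak U}
\def\fS{\mathfrak S}\def\ft{\mathfrak t}\def\bk{\mathbf k}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Aut}{Aut}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

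\begin{document}

\title{The Chow ring of stable map spaces to flag varieties of any Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every flag variety $G/P$, every curve class $\beta$ and every $m\geq1$, we give generators and a complete set of relations for a ring whose invariants under a product of symmetric groups form the rational Chow ring of $\ol M_{0,m}(G/P,\beta)$. The new relations are virtual classes of negative sections of Bott--Samelson bundles. They are computed by finite sums over trees.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X=G/P$ be a flag variety of a complex semisimple group. The genus zero stable maps to $X$ form a smooth proper Deligne--Mumford stack $\ol M_{0,m}(X,\beta)$, whose rational Chow ring coincides with its cohomology ring \cite{O2}. We are concerned with presenting this ring.

Keel solved the problem when $X$ is a point \cite{Ke}, and Behrend and O'Halloran studied maps of low degree to $\PP^n$ \cite{BO}. Musta\c t\u a and Musta\c t\u a wrote $A^*(\ol M_{0,1}(\PP^n,d))$, for all $n$ and $d$, as the $S_d$--invariant part of an explicitly presented ring \cite[Theorem 3.23]{MM1}. They went on to treat more marked points \cite{MM2} and none \cite{MM3}. In \cite{MM3} they also obtained relations for any target, by integrating relations of $H^*(X)$ over subcurves. They showed that for $\PP^n$ these are complete, together with universal boundary relations. For flag varieties of $SL_n$, Oprea proved that all classes are tautological \cite{O1}. To our knowledge, no complete set of relations has been given for the orthogonal or exceptional groups in general.

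Our main result, Theorem 3.5, extends the theorem of \cite{MM1} to all $G/P$, all $\beta$ and all $m\geq 1$, uniformly in the root system. It also gives the $G$--equivariant Chow ring. We express $A^*(\ol M_{0,m}(X,\beta))$ as the ring of invariants of a ring $B^*$ with tautological generators and four families of relations. The first three are Borel's relations for $X$ and the boundary relations of \cite{MM1,MM2}. The fourth family is new. It cannot be replaced by the integrals of Borel's relations over subcurves (Example 3.8). The ring for $m=0$ is obtained as an explicit subring (Corollary 3.6).

We identify $B^*$ with the Chow ring of a non--separated \'etale cover $\widetilde M$ of the moduli space, and study the diagram
$$[\widetilde M/G]\ \hookrightarrow\ \fX\ \longleftarrow\ \Sec(\mu,\delta).$$
Here $\fX$ parametrizes $P$--bundles on rational curves, and $[\widetilde M/G]$ is the open locus where the induced $G$--bundle is trivial. A nontrivial $G$--bundle on $\PP^1$ has a reduction of negative degree. A minimal gallery joining it to the given $P$--reduction is a section of a Bott--Samelson bundle, and $\Sec(\mu,\delta)$ is a space of such stable sections. Its Chow groups are hard to control, but those of the locus of generic sections are not (Lemma 3.2). All other sections are accounted for by induction.

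Deriving relations from destabilizing subobjects goes back to Mumford; see \cite{AB,EK}. Our spaces of generic sections, with their maps to symmetric powers of the curve, are modelled on the zastava spaces of \cite{BFGM}. The computation of their classes uses the toric degeneration of Grossberg and Karshon \cite{GK,Pa}. The resulting list of relations is finite in each degree but not minimal, and for $\PP^n$ the presentation in \cite{MM1} is shorter.

Section 1 describes $\widetilde M$ and $\fX$. Section 2 computes $A^*(\fX)$ from its substrata. Section 3 determines the remaining relations. The Appendix contains the calculations on the stack of curves.

\section{A description of the extended moduli space}

\begin{notation}
We take $G$ simply connected, with maximal torus and Borel subgroup $\TT\subset B\subset P$. Let $N$ be the unipotent radical of $B$, let $L\supset\TT$ be the Levi factor of $P$, and let $W\supset W_P$ be the Weyl groups. We write $\alpha_i$ for the simple roots, $2\rho_L$ for the sum of the positive roots of $L$, and $\Lambda\supset\Lambda_L$ for the coroot lattices. Put $\ft=\Lambda\otimes\QQ$.

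A weight $\lambda$ attaches to a $B$--bundle the line bundle with fibre $\CC_{-\lambda}$. We write its first Chern class as $\lambda(x)$, and call $x\in A^1\otimes\ft$ the class of the bundle. On a curve, a $B$--bundle has a degree in $\Lambda$ and a $P$--bundle has a degree in $\Lambda/\Lambda_L=H_2(X,\mathbb Z)$. Fix homogeneous polynomial generators
$$A^*(BP)=\QQ[\ft]^{W_P}=\QQ[f_1,\dots,f_r],$$
of which $f_1,\dots,f_s$ are those of degree greater than one.
\end{notation}

Chow groups have rational coefficients. The Artin stacks that serve as bases below are, outside closed substacks of arbitrarily high codimension, quotients of algebraic spaces by linear groups. Their Chow groups are therefore computed on the approximating spaces of \cite{EG}. We use push--forward along proper morphisms of Deligne--Mumford type \cite[Appendix B]{BS}; it is surjective when the morphism is.

\begin{lemma}
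Let $\phi:\mathcal Y\to\cZ$ be a smooth morphism of smooth stacks as above, over an algebraically closed field containing $\CC$. If classes $c_i\in A^*(\mathcal Y)$ generate the Chow ring of every geometric fibre, then they generate $A^*(\mathcal Y)$ over $A^*(\cZ)$.
\end{lemma}

\begin{proof}
By approximation we may assume that both stacks are algebraic spaces. Let $V\subset\mathcal Y$ be a subvariety and $V'$ the closure of its image. Field extension is injective on rational Chow groups. So over the generic point of $V'$, the class $[V]$ is a polynomial in the $c_i$ times $\phi^*[V']$. The difference is supported over a proper closed subset of $V'$, and we conclude by induction on $\dim V'$.
\end{proof}

\begin{definition}
Let $S=D\sqcup M$ be a finite set with $D\neq\emptyset$ or $|M|\geq2$. Elements of $D$ are \emph{labels}, and elements of $M$ are \emph{markings}. Each label has a \emph{colour}, which is a simple coroot outside $\Lambda_L$. For $h\subseteq S$, let $\beta_h\in\Lambda/\Lambda_L$ be the sum of the colours of the labels in $h$.

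An \emph{$S$--curve} is a prestable genus zero curve with marked points $p$ (the root) and $p_a$, $a\in M$, together with an assignment of each label to a component. In families the assignment is compatible with specialization. The curve is \emph{stable} if each component without labels has at least three special points.

Let $\fN=\fN(S)$ be the stack of stable $S$--curves. Let $\fX=\fX(S)$ be the stack of stable $S$--curves with a $P$--bundle $\cE$ whose degree on each component is the sum of the colours of the labels there.
\end{definition}

The stack $\fN$ is Costello's stack of curves with values in the semigroup $\mathbb N^D$ \cite{C}, \cite[Section 2.2]{BS}. It is smooth, of finite type, and \'etale over the stack of prestable curves. Its universal curve is the map $\pi:\fN(S\sqcup\bullet)\to\fN(S)$ forgetting a marking. The morphism $\fX\to\fN$ is smooth.

Given $\beta=\sum d_i\alpha_i^\vee$ and $m\geq1$, with $m\geq3$ if $\beta=0$, take $d_i$ labels of colour $\alpha_i^\vee$ and $M=\{2,\dots,m\}$. Let $\widetilde M$ parametrize stable maps in $\ol M=\ol M_{0,m}(X,\beta)$ with a distribution of the labels matching the degrees of the components. The group $\fS_\beta=\prod S_{d_i}$ permutes the labels.

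\begin{proposition}
a) $[\widetilde M/G]$ is the open substack of $\fX$ where $\cE\times^PG$ is trivial on every component of the curve.

b) $A^*(\widetilde M)$ is the quotient of $A^*_G(\widetilde M)$ by the ideal generated by the homogeneous elements of positive degree in $\QQ[\ft]^W$.

c) $A^*(\ol M)=A^*(\widetilde M)^{\fS_\beta}$, and likewise $G$--equivariantly.
\end{proposition}

\begin{proof}
a) A bundle on a tree of rational curves is trivial if it is trivial on each component. Since $H^1(\cO_C)=0$ and $H^0(\cO_C)=\CC$, triviality is open, and a fibrewise trivial bundle is pulled back from the base. A $P$--reduction of the trivial bundle is a map to $X$, and the two stability conditions agree.

b) This is the comparison of equivariant and ordinary rational Chow groups \cite[Corollary 6.7]{Br}.

c) The map $\widetilde M\to\ol M$ is representable, \'etale and of finite type, and $\fS_\beta$ is transitive on its geometric fibres. Pull it back to an approximating space $U$. The fibre over $u\in U$ is the spectrum of a finite \'etale algebra with invariants $k(u)$. Hence the complex $\bigoplus k(u)^\times\otimes\QQ\to\bigoplus\QQ$ that defines $A_*(U)$ is the invariant part of the complex of the cover. Taking invariants is exact.
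\end{proof}

\section{Substrata of the stack of bundles}

\begin{notation}
Let $\cP$ be the set of nonempty proper subsets of $S$ other than single markings. Two sets \emph{overlap} if they meet and neither contains the other. A set $I\subset\cP$ is \emph{nested} if no two of its members overlap. We write $I^+=I\cup\{S\}$ and $\cP^+=\cP\cup\{S\}$.

For $h\in\cP$, let $\fN_h$ be the smooth divisor where a node separates $p$ from a subcurve $C_h$ carrying exactly the set $h$. Put $C_S=C$. The intersection $\fN_I$ of the $\fN_h$, $h\in I$, is empty unless $I$ is nested. In that case it is transverse, and
$$\fN_I=\prod_{h\in I^+}\fN(h/I).$$
Here $h/I$ is obtained from $h$ by collapsing to one marking each maximal member of $I$ strictly contained in $h$. Let $\fN_I^\circ$ be the open part with exactly $|I|$ nodes, and let $\fX_h$, $\fX_I$, $\fX_I^\circ$ be the preimages in $\fX$.

Following \cite{MM1}, put $T_h=-[\fN_h]$. Let $T_S=\psi$ be the cotangent class at $p$, and set
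$$\psi_h=\sum_{g\supseteq h}T_g,\qquad \psi'_h=-\sum_{g\supsetneq h}T_g\qquad(g\in\cP^+).$$
\end{notation}

We use two standard genus zero identities (see \cite{LP}). The sum of the cotangent classes at two marked points is the sum of the divisors separating them. The class $\psi$ is the sum of the divisors separating $p$ from two given marked points. By the first, the cotangent classes at the node on $\fN_h$ are $\psi_h$ along $C_h$ and $\psi'_h$ along the other branch, and the cotangent class at $p_a$ is $\psi'_{\{a\}}$. By the second, $\psi_{h\cup h'}$ vanishes on $\fN_h\cap\fN_{h'}$ for disjoint $h,h'$. Here $\fN_h$ means $\fN$ if $h$ is a single marking.

On $\fX$, the symbol $f_j$ denotes the characteristic class of $\cE$ at $p$. Let $\kappa_h(f)\in A^*(\fX_h)$ be the integral of $f(\cE)$ over $C_h$, where $\fX_S=\fX$.

\begin{definition}
Take variables $T_h$ of degree one and $k_{h,j}$ of degree $\deg f_j-1$, for $h\in\cP^+$ and $1\leq j\leq s$. Let $F$ be the subalgebra of $\QQ[f_1,\dots,f_r,T_h,k_{h,j}]$ generated by
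$$f_j,\qquad \psi=T_S,\qquad k_{S,j},\qquad T_h\bk_h\quad(h\in\cP),$$
where $\bk_h$ runs through the monomials in $k_{h,1},\dots,k_{h,s}$, including $1$. Let $\cJ\subset F$ be the ideal generated by
\begin{align}
&T_h\bk_h\cdot T_{h'}\bk_{h'}&&\text{for $h,h'$ overlapping},\\
&T_h\bk_h\cdot T_{h'}\bk_{h'}\cdot\psi_{h\cup h'}&&\text{for $h,h'$ nonempty and disjoint}.
\end{align}
In (2.2) single markings $h$ are allowed, with $T_h\bk_h:=1$.
\end{definition}

For $P=B$ we have $s=0$, and $F$ is a polynomial ring on divisor classes.

Substitute $\kappa_h(f_j)$ for $k_{h,j}$, and send $T_h\bk_h$ to minus the push--forward of $\bk_h$ from $\fX_h$. By the self--intersection formula this defines a ring homomorphism $F\to A^*(\fX)$. By the identities above it kills $\cJ$.

\begin{lemma}
a) Let $C$ be an $S$--curve over an algebraically closed field, and let $C_0$ be a component or a smooth point. Fix the degrees on all components. Then restriction $\Bun_P(C)\to\Bun_P(C_0)$ is smooth. The Chow rings of its geometric fibres are generated by the integrals of the $f_j$ over the components of $C$.

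b) $A^*(\fX_I)$ is generated as an $F$--module by the monomials in the $\kappa_h(f_j)$, $h\in I$.
\end{lemma}

\begin{proof}
a) Attach one component at a time. By Lemma 1.1, it suffices to treat the stack of $P$--bundles of fixed degree on $\PP^1$ trivialized at a point.

By Grothendieck's splitting theorem, $\Bun_L(\PP^1)$ is stratified by classifying stacks of connected linear groups, all defined over $\CC$. So we may work over $\CC$. Each stratum has bijective cycle class map and no odd cohomology. By the five lemma the same holds for $\Bun_L(\PP^1)$. Its cohomology is generated by the classes $f_j$ at a point and their integrals \cite{AB,HS}.

The central series of the unipotent radical of $P$ exhibits the fibres of $\Bun_P\to\Bun_L$ as towers of stacks $[\mathbb A^a/\mathbb G_a^b]$. Trivializations at a point form a $P$--torsor, and $A^*(P)=\QQ$. Lemma 1.1 now gives the claim, since the classes at the point vanish on this torsor.

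b) Let $J\supseteq I$ be nested. Let $\mathrm{Aff}$ be the automorphism group of a pointed $\PP^1$. The map $\fN_J^\circ\to\prod_{h\in J^+}B\mathrm{Aff}$ has fibres that are open in affine spaces. Apply a) and Lemma 1.1 to $\fX_J^\circ\to\fN_J^\circ\times BP$. We find that $A^*(\fX_J^\circ)$ is generated by the $f_j$, $\psi_h$ and $\kappa_h(f_j)$, for $h\in J^+$. Monomials in these classes extend to $\fX_J$, and their push--forwards to $\fX_I$ have the stated form. Excision finishes the proof.
\end{proof}

Classes on $\fX$ are detected by split bundles. On the universal curve, let $\theta_h$ be minus the divisor swept out by $C_h$ for $h\in\cP$, and let $\theta_S=[p]+\pi^*\psi$. Then $\theta_h$ is trivial along $p$, has degree one on $C_h$, and has degree zero on $C_g$ for $g\neq h$.

Choose lifts $\gamma_h\in\Lambda$ of $\beta_h$ for all $h\in\cP^+$. On the universal curve over $\fN\times B\TT$ there is a $\TT$--bundle $\cE_\gamma$ of class $x+\sum\gamma_h\theta_h$, where $x$ is the universal class of $B\TT$. It defines a morphism $\sigma_\gamma:\fN\times B\TT\to\fX$, and so a homomorphism
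$$\sigma_\gamma^*:A^*(\fX)\to A^*(\fN)\otimes\QQ[\ft].$$

\begin{proposition}
$A^*(\fX)=F/\cJ$. An element of this ring is determined by its images under the $\sigma_\gamma^*$.
\end{proposition}

\begin{proof}
Surjectivity is Lemma 2.2 b) for $I=\emptyset$. It remains to show that each nonzero $b\in F/\cJ$ has a nonzero image under some $\sigma_\gamma^*$.

Both $F$ and $\cJ$ are graded by the monomials in the $f_j$ and $k_{h,j}$. Fix such a monomial $\bk$, and let $J\subset\cP$ consist of those $h$ whose variables occur in it. The corresponding piece of $F$ is $\bk\prod_{h\in J}T_h\cdot\QQ[T_g:g\in\cP^+]$. It lies in $\cJ$ unless $J$ is nested. For nested $J$, Lemma 4.1 says that its image in $F/\cJ$ embeds in $\bk\cdot A^*(\fN)$. Thus $F/\cJ$ embeds in the polynomial ring $A^*(\fN)[f_j,k_{h,j}]$.

Let $b'\neq0$ be the part of $b$ of lowest degree in $A^*(\fN)$. Modulo classes of positive degree on $\fN_h$, the class $\sigma_\gamma^*\kappa_h(f_j)$ is the directional derivative $\partial_{\gamma_h}f_j(x)$. So the corresponding part of $\sigma_\gamma^*b$ is obtained from $b'$ by substituting $f_j(x)$ for $f_j$ and $\partial_{\gamma_h}f_j(x)$ for $k_{h,j}$.

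The $\gamma_h$ range independently over Zariski dense subsets of translates of $\Lambda_L\otimes\CC$. The Jacobian of $f_1,\dots,f_r$ is nonzero, and the linear $f_j$ cut out $\Lambda_L\otimes\CC$. So for general $x$, the map $\gamma_h\mapsto(\partial_{\gamma_h}f_j(x))_{j\leq s}$ takes such a translate isomorphically onto $\CC^s$. Hence the substitution is nonzero for some $\gamma$.
\end{proof}

If $b$ has degree $k$, then $\sigma_\gamma^*b$ is a polynomial of degree at most $2k$ in $\gamma$. So $b$ is recovered from finitely many values by interpolation. For $P=B$ there is only one $\gamma$, and $\sigma_\gamma^*$ is an isomorphism.

\section{The Chow ring}

\subsection*{Destabilizing sections}

Fix a dominant weight $\omega$ that is nonzero on every simple factor of $G$. For simple $G$, any fundamental weight will do. Let $Q\supset B$ be the parabolic subgroup for which $\omega$ is ample on $G/Q$. For each $\mu\in W\omega$, let $w$ be the shortest element with $w\omega=\mu$, and fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$. With $P_i$ the minimal parabolic subgroups, put
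$$Z_\mu=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B,\qquad Y_\mu=P\times^BZ_\mu.$$
Thus $Y_\mu$ consists of the galleries $(b_0,\dots,b_\ell)$ in $G/B$ with $b_0\in P/B$, where $b_{j-1}$ and $b_j$ agree in $G/P_{i_j}$.

The divisors $\Delta_j=\{b_{j-1}=b_j\}$ have normal crossings. Their complement in $Z_\mu$ is a single $N$--orbit, which $b_\ell$ maps isomorphically onto the Schubert cell $BwQ/Q$. Let $x^j$ be the equivariant class of the $B$--bundle given by $b_j$. Restriction to fixed points shows that $x^j=s_{i_j}x^{j-1}+\Delta_j\alpha_{i_j}^\vee$. Hence
\begin{equation}
\omega(x^\ell)=\mu(x^0)+\sum_jc_j\Delta_j,\qquad c_j=\langle s_{i_{j+1}}\cdots s_{i_\ell}\omega,\alpha_{i_j}^\vee\rangle.
\end{equation}
All $c_j$ are positive, by the minimality of $w$.

A section of $\cE\times^PY_\mu$ has a degree $\delta=(\delta_0;a_1,\dots,a_\ell)$. Here $\delta_0\in\Lambda$ is the degree of $x^0$, which lifts $\beta_S$, and $a_j$ is the degree of $\Delta_j$. These determine the degree of every $P$--linearized line bundle on $Y_\mu$.

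\begin{definition}
The pair $(\mu,\delta)$ is \emph{destabilizing for $S$} if $\delta_0$ lifts $\beta_S$, $\langle\alpha,\delta_0\rangle\leq0$ for all positive roots $\alpha$ of $L$, all $a_j\geq0$, and
$$\langle\mu,\delta_0\rangle+\sum_jc_ja_j<0.$$
\end{definition}

For each $k$, only finitely many destabilizing pairs satisfy
\begin{equation}
\langle2\rho_L,\delta_0\rangle\geq-k-\dim P/B.
\end{equation}

Let $q:\Sec(\mu,\delta)\to\fX(S)$ be the space of stable sections. Its fibre over $(C,\cE)$ consists of the genus zero stable maps $C'\to\cE\times^PY_\mu$ of degree $\delta$ for which $C'\to C$ respects the marked points and has degree one over every component. The map $q$ is proper and of Deligne--Mumford type.

The curve $C'$ is an $S$--curve with stabilization $C$. The pairs $(C'\to C,\cE)$ form a stack smooth over the stack of all $S$--curves. Relative to it, $\Sec(\mu,\delta)$ has the usual perfect obstruction theory \cite{BF}, given by the cohomology on $C'$ of the vertical tangent bundle.

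Let $\xi$ be a monomial in the coordinates of $x^0$ and the $\Delta_j$, and let $ev$ be evaluation at the root. Put
$$R(\mu,\delta,\xi)=q_*\big(ev^*\xi\cap[\Sec(\mu,\delta)]^{vir}\big)\in A^*(\fX(S)).$$
We also need these classes on subcurves. Let $I$ be nested and $h\in I^+$. Let $\iota_I:\fX_I\to\fX$ be the inclusion, and $r_h:\fX_I\to\fX(h/I)$ the smooth restriction map. For $(\mu,\delta)$ destabilizing for $h/I$, and a monomial $\bk$ in the $\kappa_g(f_j)$ with $g\in I$, put
\begin{equation}
R_{I,h}(\mu,\delta,\xi,\bk)=\iota_{I*}\big(\bk\cdot r_h^*R(\mu,\delta,\xi)\big).
\end{equation}

\begin{lemma}
In the pull--back of $\Sec(\mu,\delta)$ to $\fX_I^\circ$, let $\Sec^\circ$ be the open locus where $C'$ is irreducible and is not contained in any $\Delta_j$. Then $\Sec^\circ$ is smooth of the expected dimension. Its Chow ring is spanned over $A^*(\fX_I)$ by the classes $ev^*\xi$.
\end{lemma}

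\begin{proof}
First fix $C=\PP^1$ over an algebraically closed field. Let $\cZ$ be the stack of maps $C\to[Y_\mu/P]=[Z_\mu/B]$ of degree $\delta$ that send the generic point to the open orbit. Taking the $\TT$--bundle induced by $b_0$ and the preimages of the $\Delta_j$ gives
$$\phi:\cZ\to\Bun_\TT^{\delta_0}(C)\times\prod_j\Sym^{a_j}C=B\TT\times\prod_j\PP^{a_j}.$$
The relative deformations are governed by the pull--back to $C$ of the complex
$$\operatorname{Lie}N\longrightarrow T_{Z_\mu}\big(-\log\textstyle\sum\Delta_j\big),$$
placed in degrees $-1$ and $0$. This map is generically surjective on $C$, so its cokernel is torsion and $\mathbb H^1=0$. Thus $\phi$ is smooth and the maps are unobstructed. This holds in families of curves as well, which proves the first assertion.

The hyperplane class of $\PP^{a_j}$ pulls back to $ev^*\Delta_j$. We claim that every geometric fibre of $\phi$ has Chow ring generated by $1$. Write $\cF(\cT)$ for the fibre over $(\cT;E_1,\dots,E_\ell)$, keeping the divisors $E_j$ fixed.

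Suppose first that $\deg\cT$ is sufficiently antidominant for $G$. The $B$--bundles inducing $\cT$ are then parametrized by the classifying stack of a unipotent group. We add $b_1,\dots,b_\ell$ one at a time. Once $b_{j-1}$ is chosen, $b_j$ is a section of a bundle of lines $\PP(V)$, where
$$0\to\mathcal N^{-1}\to V\to\cO_C\to0$$
and the subbundle $\mathcal N^{-1}$ is $b_{j-1}$. Sections meeting $b_{j-1}$ in $E_j$ are the nowhere vanishing lifts of $\cO_C(-E_j)\to\cO_C$ to $V$. The degree of $\mathcal N$ is $\langle s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\deg\cT\rangle$ plus a function of the $a_i$. The root here is positive because the word is reduced. Therefore $H^1(\mathcal N^{-1}(E_j))=0$, and the choices of $b_j$ form an open subset of an affine bundle. Lemma 1.1 gives the claim in this case.

For general $\cT$, choose a point $o$ of $C^\circ=C\setminus\bigcup E_j$. Modify $\cT$ at $o$ to a bundle $\cT'$ of degree $\deg\cT-\nu$, with $\nu$ a sufficiently dominant cocharacter. The open orbit is $N/N'$, where $N'=N\cap wNw^{-1}$. So over $C^\circ$, an object of $\cF(\cT)$ is the same as a torsor under the twisted group scheme $N'_\cT$. Since $\nu$ is dominant, the identification away from $o$ extends to a homomorphism $N'_\cT\to N'_{\cT'}$. Extend the structure group over $C^\circ$ and change nothing over $C\setminus o$. This defines a morphism
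$$\cF(\cT)\to\cF(\cT').$$
A reduction of an $N'_{\cT'}$--torsor to $N'_\cT$ is specified on the formal disc at $o$, where the torsor is trivial locally on the base. Hence this morphism is a fibre bundle with fibre $N'_{\cT'}(\widehat\cO_o)/N'_\cT(\widehat\cO_o)$. The denominator contains a congruence subgroup. So the fibre is a homogeneous space of a finite--dimensional unipotent group, and thus an affine space. The claim follows from the first case and Lemma 1.1.

By Lemma 1.1 again, the classes $ev^*\xi$ span $A^*(\cZ)$. Finally, a geometric fibre of $\Sec^\circ\to\fN_I^\circ$ is obtained from $\cZ$ by extending the $P$--bundle over the other components. Lemmas 2.2 a) and 1.1 complete the proof.
\end{proof}

\begin{proposition}
The kernel of the surjection $A^*(\fX)\to A^*_G(\widetilde M)$ is the ideal generated by the classes (3.3). In degrees at most $k$, the pairs satisfying (3.2) suffice.
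\end{proposition}

\begin{proof}
Let $\fB$ be the complement of $[\widetilde M/G]$ in $\fX$, so that the kernel is the image of $A_*(\fB)$. If $\cE\times^PG$ is trivial, a stable section gives a map $C'\to G/Q$, on which $\omega$ has nonnegative degree. By (3.1), the image of $\Sec(\mu,\delta)$ for a destabilizing pair therefore lies in $\fB$. The same holds for sections over a subcurve.

Consequently, for $b\in A^*(\fX_I)$, the class $b\cdot r_h^*R(\mu,\delta,\xi)$ is naturally defined in $A_*(\fB\cap\fX_I)$. Call the linear combinations of these classes \emph{standard}. By Lemma 2.2 b), their images in $A^*(\fX)$ span the ideal generated by (3.3). By excision, it suffices to show for each $I$ that standard classes span $A_*(\fB\cap\fX_I^\circ)$ in codimension at most $k$ in $\fX$.

Let $\fU\subset\fX_I^\circ$ be the locus where every $B$--reduction of $\cE$ on a component has degree satisfying (3.2). This bounds the splitting type of the $L$--bundle, and $\fU$ is open and of finite type. On $\PP^1$ we have
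$$\dim\Bun_B^{\delta_0}-\dim\Bun_P=\langle2\rho_L,\delta_0\rangle+\dim P/B.$$
So the complement of $\fU$ has codimension greater than $k$, and we may work over $\fU$.

The set $\fB\cap\fU$ is the union, over $h\in I^+$, of the closed sets $\fB_h$ where the $G$--bundle is nontrivial on the component indexed by $h$. Fix $h$. Let $\Sigma(\mu,\delta)\subset\fB_h$ be the closed image of the space of stable sections on this component. It is empty unless (3.2) holds.

\emph{These finitely many sets cover $\fB_h$.} A nontrivial $G$--bundle on $\PP^1$ is induced from a $\TT$--bundle of nonzero antidominant degree, and $\omega$ is negative on that degree. So the associated $G/Q$--bundle has a section $b$ of negative $\omega$--degree. Choose a $B$--reduction $b_0$ of $\cE$ whose degree $\delta_0$ minimizes $\langle2\rho_L,\delta_0\rangle$. Then $\langle\alpha_i,\delta_0\rangle\leq0$ for the simple roots of $L$. Otherwise we could replace $b_0$ by a section of smaller self--intersection in the $P_i/B$--bundle containing it.

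At the generic point, the position of $b$ relative to $b_0$ lies in a cell $BwQ/Q$. The pair $(b_0,b)$ therefore lifts to the open orbit of $Y_{w\omega}$ there. The lift extends to a section by properness, and its degree is destabilizing.

\emph{The induction.} Fix a $P$--linearized ample line bundle $\mathcal A_\mu$ on each $Y_\mu$. Order the pairs $(\mu,\delta)$ lexicographically by
$$\big(\langle2\rho_L,\delta_0\rangle,\ \ell,\ \deg_\delta\mathcal A_\mu\big).$$
We show by induction that the image of $A_*(\Sigma(\mu,\delta))$ in $A_*(\fB_h)$ consists of standard classes. Every class on $\Sigma(\mu,\delta)$ is a push--forward from the space of stable sections. By Lemma 3.2, the virtual class restricts to the fundamental class of $\Sec^\circ$. By the same lemma, modulo standard classes we need only consider cycles in the complement of $\Sec^\circ$. It thus suffices to show that each point of that complement maps to $\Sigma(\mu',\delta')$ for a smaller pair.

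Given such a point, discard the vertical components of $C'$. Since $\omega$ is nef, the remaining section still has negative $\omega$--degree. There are three cases.
\begin{itemize}
\item A discarded component has nonconstant image in $P/B$. Then $\langle2\rho_L,\delta_0\rangle$ has dropped. The covering argument gives a pair with smaller first entry.
\item The degree $\delta_0$ is unchanged and the section lies in some $\Delta_j$. Then the image of $b_\ell$ in $G/Q$, relative to $b_0$, lies generically in a cell of dimension less than $\ell$. Lifting as above gives a pair with the same $\delta_0$ and smaller $\ell$.
\item The degree $\delta_0$ is unchanged and the section lies in no $\Delta_j$. Then $C'$ was reducible. Since $C$ is smooth with distinct marked points, stability forces a discarded component to be nonconstant. The new degree is destabilizing for the same $\mu$, with smaller third entry.
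\end{itemize}
This completes the induction.
\end{proof}

\subsection*{Localization}

We now compute $\sigma_\gamma^*R(\mu,\delta,\xi)$ from the root data. Let $u_1,\dots,u_\ell$ be variables. For $y=(z,\varepsilon)\in W_P\times\{0,1\}^\ell$, define linear functions of $(x,u)$ by
$$x^0=z^{-1}x,\qquad n_j=\alpha_{i_j}(x^{j-1})+u_j,\qquad x^j=x^{j-1}-\varepsilon_jn_j\alpha_{i_j}^\vee,\qquad\Delta_j=(1-\varepsilon_j)n_j.$$
Let $\tau(y)$ run through the \emph{tangent weights}: the $\alpha(x^0)$ for positive roots $\alpha$ of $L$, and the $(1-2\varepsilon_j)n_j$. The \emph{neighbour} $y'$ of $y$ in the direction of a tangent weight $\tau_0$ is obtained by replacing $z$ by $zs_\alpha$, or by changing $\varepsilon_j$, respectively. Each of these linear classes $\lambda$ has degree $(\lambda(y)-\lambda(y'))/\tau_0(y)$ along that direction.

A \emph{decorated tree} $\Gamma$ consists of the following data:
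\begin{itemize}
\item a tree with a point $y_v$ at each vertex, adjacent vertices carrying neighbours;
\item an integer $d_e\geq1$ on each edge;
\item a distribution of the root and the elements of $S$ among the vertices.
\end{itemize}
A vertex is \emph{stable} if it carries a label, or if it has at least three edges and marked points in total. Let $\fN_\Gamma$ be the product of the stacks of stable labelled curves attached to the stable vertices. Gluing along the edges and stabilizing gives a proper map $\phi_\Gamma:\fN_\Gamma\to\fN$.

The bundle $\cE_\gamma$ pulls back to the curve at $v$ with some degree $\gamma_v$, and to the point at an edge $e$ with some class $x_e$. The degree of $\lambda$ on $\Gamma$ is the sum of the values $\lambda(y_v)$ at $(x,u)=(\gamma_v,0)$ and of $d_e$ times its degrees along the edges. Applied to $x^0$ and the $\Delta_j$, this defines the degree of $\Gamma$.

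For a flag $(v,e)$, evaluate all tangent weights of $y_v$ at $x=x_e$. Let $\mathbf e_{v,e}$ be their product, and let $\eta_{v,e}$ be the weight in the direction of $e$ divided by $d_e$. For a stable vertex put
$$\Omega_v=\prod_\tau e\big(R\pi_*\tau(y_v)\big)^{-1}\prod_{e\ni v}\frac{\mathbf e_{v,e}}{\eta_{v,e}-\psi_{v,e}}.$$
In the first factor, $\tau(y_v)$ is the equivariant line bundle associated with $\cE_\gamma$ on the curve at $v$, and $e(\cdot)$ is the equivariant Euler class. The class $\psi_{v,e}$ is the cotangent class at the flag. For an unstable vertex put
$$\Omega_v=\eta_{v,e},\qquad \Omega_v=1,\qquad\Omega_v=\frac{\mathbf e_{v,e}}{\eta_{v,e}+\eta_{v,e'}},$$
according as it has one edge only, one edge and one marked point, or two edges. For an edge $e$ with an end $v$, let $n_\tau$ be $d_e$ times the degree of $\tau$ along $e$, and put
$$\Omega_e=\frac1{d_e}\prod_\tau\prod_{i=0}^{n_\tau}\big(\tau(y_v)-i\eta_{v,e}\big)^{-1}.$$
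The one zero factor is omitted. For $n<0$, the product $\prod_{i=0}^n$ means the inverse of $\prod_{i=n+1}^{-1}$.

\begin{lemma}
With denominators expanded in $A^*(\fN_\Gamma)\otimes\QQ(x,u)$,
\begin{equation}
\sigma_\gamma^*R(\mu,\delta,\xi)=\Big[\sum_{\deg\Gamma=\delta}\frac{\xi(y_{\rm root})}{|\Aut\Gamma|}\ \phi_{\Gamma*}\Big(\prod_v\Omega_v\prod_e\Omega_e\Big)\Big]_{u=0}.
\end{equation}
The sum is finite, and it is a polynomial in $x$ and $u$.
\end{lemma}

\begin{proof}
The virtual class is compatible with $\sigma_\gamma$, which is a morphism of stacks smooth over $\fN$.

Conjugation by a strictly dominant cocharacter extends to a family of homomorphisms $\chi_t:B\to B$, $t\in\mathbb A^1$, where $\chi_0$ is the projection onto $\TT$. As in \cite{GK,Pa}, divide $P\times\prod P_{i_j}$ by the action of $B^{\ell+1}$ given by
$$(g_0,\dots,g_\ell)\cdot(b_0,\dots,b_\ell)=\big(g_0b_0,\ \chi_t(b_0)^{-1}g_1b_1,\ \dots,\ \chi_t(b_{\ell-1})^{-1}g_\ell b_\ell\big).$$
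This gives a smooth projective $P$--equivariant family with fibre $Y_\mu$ at $t=1$. The classes $x^j$ and $\Delta_j$ extend over the family. By deformation invariance we may use the fibre at $t=0$.

That fibre is a tower of split bundles $\PP(\cO\oplus\mathcal N_j)$ over $P/B$, with $c_1(\mathcal N_j)=\alpha_{i_j}(x^{j-1})$. Scaling the $\mathcal N_j$ enlarges $\TT$ by a torus with parameters $u_j$. The fixed points are the $y$, with tangent weights $\tau(y)$. These weights are pairwise independent, so the invariant curves are those joining neighbours.

The fixed stable sections therefore consist of curves lying in the fixed sections, joined by covers of invariant curves in the fibres. Their components are indexed by the decorated trees. Each is $\fN_\Gamma$ up to automorphisms of total order $|\Aut\Gamma|\prod d_e$.

Now apply virtual localization \cite{GP,AKLPR}. To stay with Deligne--Mumford stacks, first pull back to $\ol M_{0,|M|+1}((\PP^n)^D,(1,\dots,1))$ with $n$ large. This loses nothing in a given degree, since that space is open, with complement of high codimension, in a vector bundle over $\fN\times B\mathbb G_m^D$. In $K$--theory the tangent bundle of the fibre is the sum of the line bundles $\tau$. The normalization sequence of $C'$ gives the Euler classes in $\Omega_v$, the products in $\Omega_e$, and a factor $\mathbf e_{v,e}$ for each node on an edge. Smoothing these nodes gives the remaining denominators. Moving a free end of an edge gives $\eta_{v,e}$.
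\end{proof}

Remark 4.2 evaluates the right side of (3.4) as a polynomial in $x$ and the $T_g$. To obtain the image of (3.3) under $\sigma_\gamma^*$, apply (3.4) to $h/I$ and the restriction of $\cE_\gamma$, multiply by $\sigma_\gamma^*\bk$, and push forward from $\fN_I$. By Proposition 2.3, these images determine (3.3) as an element of $F/\cJ$.

\begin{theorem}
Let $X=G/P$ be any flag variety, $\beta$ an effective class and $m\geq1$, with $m\geq3$ if $\beta=0$. Let $B^*$ be the quotient of the algebra $F$ of Definition 2.1 by the ideal generated by:
\begin{enumerate}
\item the homogeneous elements of positive degree in $\QQ[\ft]^W\subset\QQ[f_1,\dots,f_r]$;
\item $T_h\bk_h\cdot T_{h'}\bk_{h'}$, for overlapping $h,h'$;
\item $T_h\bk_h\cdot T_{h'}\bk_{h'}\cdot\psi_{h\cup h'}$, for nonempty disjoint $h,h'$;
\item the elements $R_{I,h}(\mu,\delta,\xi,\bk)$ given by (3.3) and (3.4), for $I$ nested, $h\in I^+$ and $(\mu,\delta)$ destabilizing for $h/I$.
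\end{enumerate}
Then
$$A^*(\ol M_{0,m}(X,\beta);\QQ)=(B^*)^{\fS_\beta}.$$
Omitting (1) gives the $G$--equivariant Chow ring instead. In degrees at most $k$, only the finitely many pairs $(\mu,\delta)$ satisfying (3.2) are needed. The ring $B^*$ vanishes in degrees above $\dim\ol M$.
\end{theorem}

\begin{proof}
By Propositions 2.3 and 3.3, the quotient of $F$ by (2)--(4) is $A^*_G(\widetilde M)$, compatibly with permutations of the labels. By Proposition 1.3 b), $B^*=A^*(\widetilde M)$. Proposition 1.3 c) identifies the invariants.
\end{proof}

For unpointed maps, take $S=D\sqcup\{a\}$, and let $\pi_1:\ol M_{0,2}\to\ol M_{0,1}$ forget $a$. On the rings $B^*$, the pull--back $\pi_1^*$ fixes the $f_j$ and acts by
$$k_{D,j}\mapsto k_{S,j},\qquad\psi\mapsto\psi+T_D,\qquad T_h\bk(k_h)\mapsto T_h\bk(k_h)+T_{h\cup a}\bk(k_{h\cup a}).$$
The involution $\iota$ exchanging the two marked points fixes the $k_{S,j}$ and the $T_h\bk_h$ with $a\notin h$. For $a\in h\in\cP$ put $h^*=(S\setminus h)\cup a$. Then $\iota$ acts on the other generators by
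$$T_h\bk(k_h)\mapsto T_{h^*}\bk(k_S-k_{h^*}),\qquad\psi\mapsto\psi'_{\{a\}},\qquad f_j\mapsto f_j+\sum_{a\in h\in\cP^+}T_hk_{h,j},$$
where $k_{h,j}$ means $f_j(\beta_h)$ for $j>s$. The last formula (compare \cite[Corollary 2.4]{MM3}) follows by integrating $f_j(\cE)$ against $[p_a]=\sum_{a\in h\in\cP^+}\theta_h$.

\begin{corollary}
For $\beta\neq0$, the ring $A^*(\ol M_{0,0}(X,\beta))$ is the subring of those $b\in A^*(\ol M_{0,1}(X,\beta))$ for which $\pi_1^*b$ is fixed by $\iota$.
\end{corollary}

\begin{proof}
Let $\pi:\ol M_{0,1}\to\ol M_{0,0}$ be the forgetful map and put $\pi_2=\pi_1\iota$. Let $\lambda$ be the pull--back to $\ol M_{0,1}$ of an ample class of $X$, scaled to have degree one on $\beta$. Then $\pi_*(\lambda\,\pi^*c)=c$, so $\pi^*$ is injective, and its image clearly satisfies the condition.

Conversely, $\ol M_{0,2}$ maps birationally onto $\ol M_{0,1}\times_{\ol M_{0,0}}\ol M_{0,1}$, so $\pi_{1*}\pi_2^*=\pi^*\pi_*$. If $\pi_1^*b=\pi_2^*b$, then $b=\pi_{1*}(\pi_1^*b\cdot\pi_2^*\lambda)=\pi^*\pi_*(b\lambda)$.
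\end{proof}

\begin{example}
Let $X=\PP^1$, $m=1$ and $D=\{1,2\}$. Let $\omega$ be the fundamental weight, and put $H=\omega(x)$, $t=2H$ and $U=T_1+T_2$. Take $\mu=-\omega$, $a_1=1$ and $\xi=1$. Two trees contribute to (3.4). Each has one edge and has both labels at the vertex with $\varepsilon=1$; they differ in the position of the root. By Remark 4.2, the Euler class factor at that vertex is $V=-t^3-(6\psi+U)t^2+\cdots$. The sum is
$$-V\Big(\pi_*\frac1{t+3\theta_S+\theta_1+\theta_2}+\frac1{t(t+\psi)}\Big)=V\Big(\frac2{t^2}-\frac{8\psi+U}{t^3}+\cdots\Big).$$
It is a polynomial of degree one, so it equals $-(4H+4\psi+T_1+T_2)$. Up to sign this is $\kappa_S(H^2)$, the linear relation in \cite[Example 3.24]{MM1} for $n=1$.
\end{example}

\begin{example}
Let $X=SL_4/B$, $m=1$ and $\beta=\alpha_1^\vee+\alpha_3^\vee$, with labels $1$ and $3$. Take for $\omega$ the first fundamental weight, and let $\mu=s_1\omega$, $a_1=0$, $\xi=1$. Only the one--vertex tree with $\varepsilon=1$ contributes, and it gives
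$$\alpha_1+\psi+T_1=0.$$
Now consider the ideal generated by (1)--(3) and the classes $\kappa_S(f)$ and $T_h\kappa_h(f)$, for $f\in\QQ[\ft]^W$. Its part of degree one is spanned by $\alpha_1+\alpha_3+2\psi+T_1+T_3$, which comes from the quadratic invariant. So integrating Borel's relations over subcurves does not give all relations.
\end{example}

\section{Appendix}

Let $J\subset\cP$ be nested. Put $T'_h=1$ if $h\in J$ or $h$ is a single marking, and $T'_h=T_h$ otherwise. Let $\mathfrak a_J\subset\QQ[T_h:h\in\cP^+]$ be the ideal generated by the $T'_hT'_{h'}$ for overlapping $h,h'$ and the $T'_hT'_{h'}\psi_{h\cup h'}$ for nonempty disjoint $h,h'$.

\begin{lemma}
If a polynomial $b$ satisfies $b\prod_{h\in J}T_h=0$ in $A^*(\fN)$, then $b\in\mathfrak a_J$.
\end{lemma}

\begin{proof}
Choose $n>\deg b+1$. Let $\tilde h$ be obtained from $h$ by replacing each label by $n$ points. Let $A_h$ be the span of the linear forms $z_i-z_j$ with $i,j\in\tilde h$. The $A_h$, $h\in\cP^+$, form a building set. Let $\mathcal W\subset\prod\PP(A_h^\vee)$ be its projective wonderful model. Let $T_h$ stand for minus the boundary divisor indexed by $h\in\cP$, and $T_S$ for the hyperplane class of $\PP(A_S^\vee)$. Then $\psi_h$ is the hyperplane class of $\PP(A_h^\vee)$.

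De Concini and Procesi \cite[Section 5.2]{DP} present the cohomology of the stratum $\mathcal W_J$ as $\QQ[T_h]$ modulo the elements
\begin{equation}
\psi_h^{\,e}\prod_{g\in K}T_g,\qquad e=\dim A_h-\dim\sum_{g\in K\cup J_h}A_g.
\end{equation}
Here $h\in\cP^+$, the members of $K\subset\cP$ are strictly contained in $h$, and $J_h=\{g\in J:g\subsetneq h\}$.

Kapranov's morphisms \cite{Ka} give a birational morphism $\ol M_{0,\tilde S\sqcup p}\to\mathcal W$. There is also a morphism $\ol M_{0,\tilde S\sqcup p}\to\fN$: put each label on the last component common to the paths from $p$ to its $n$ points, forget those points, and stabilize. Under both morphisms, $\psi_h$ pulls back to $\psi$ minus the sum of the divisors separating $p$ from $\tilde h$. So the pull--backs of the $T_h$ agree, and $b\prod_{h\in J}T_h=0$ on $\mathcal W$. Restriction to $\mathcal W_J$ is surjective, so $b$ vanishes on $\mathcal W_J$ by Poincar\'e duality.

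It remains to show that the elements (4.1) of degree less than $n-1$ lie in $\mathfrak a_J$. We may assume that $K\cup J_h$ is nested. It covers the labels of $h$, since otherwise $e\geq n-1$. Its maximal members and the remaining markings then partition $h$ into blocks $h_1,\dots,h_k$, with $k\geq2$ and $e=k-1$.

We prove that $T'_{h_1}\cdots T'_{h_k}\psi_h^{k-1}\in\mathfrak a_J$ for all such partitions of all $h$, by induction on $k$. For $k=2$ this holds by definition. For $k>2$, rewrite one factor as
$$\psi_h=\psi_{h_1\cup h_2}-\sum_{g\supseteq h_1\cup h_2,\ g\not\supseteq h}T_g.$$
The first term contributes an element of $\mathfrak a_J$, and so does each $g$ that overlaps a block. For any other $g$ we have $T_g\psi_h\equiv T_g\psi_{h\cup g}$ modulo $\mathfrak a_J$. Moreover $g$ and the blocks disjoint from it partition $h\cup g$ into at least $2$ and at most $k-1$ parts. The induction hypothesis applies.
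\end{proof}

\begin{remark}
The following rules evaluate (3.4) and the maps $\sigma_\gamma^*$. Each $\phi_\Gamma$ is composed of gluing maps and maps forgetting a marking.

\emph{Gluing.} On the factor $\fN(h/I)$ of $\fN_I$, the cotangent class at the root is the restriction of $\psi_h$. A boundary class $T_g$ is the restriction of $T_{\hat g}$, where $\hat g\subset h$ is the preimage of $g$. Push--forward is multiplication by $\prod_{h\in I}(-T_h)$.

\emph{Restricting $\cE_\gamma$.} The part of a curve beyond a node, carrying the set $h$, has degree $\gamma_h$. Here $\gamma_h=0$ if $h$ is empty or a single marking. The class of $\cE_\gamma$ at the root of $C_h$, or at the marking $h$, is
$$x+\sum_{g\supsetneq h}(\gamma_g-\gamma_h)T_g.$$
Indeed, at that point $\theta_g$ restricts to $T_g$ for $g\supsetneq h$, to $\psi'_h$ for $g=h$, and to zero otherwise. The degrees and the class at the root determine the restriction of $\cE_\gamma$ to a subcurve. This gives all $\gamma_v$ and $x_e$.

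\emph{Forgetting.} On $\fN(S\sqcup\bullet)$ we have $\theta_h=T_{h\cup\bullet}$ and $\pi^*T_h=T_h+\theta_h$. Put also $\theta_{\{a\}}=T_{\{a,\bullet\}}$ for a marking $a$. By (2.1), $\theta_g\theta_h$ is zero for incomparable $g,h$, and equals $\pi^*T_g\cdot\theta_h$ for $g\supsetneq h$. So push--forward is determined by the following formulas for $k\geq1$:
$$\pi_*\theta_S^k=\psi^{k-1},\qquad\pi_*\theta_{\{a\}}^k=-(\psi'_{\{a\}})^{k-1},\qquad\pi_*\theta_h^k=T_h\sum_{i+j=k-2}T_h^i(\psi'_h)^j\quad(h\in\cP).$$
The first two follow by restricting to the sections. The third follows from the first, because on $C_h$ the class $\theta_h$ is $\psi'_h$ plus the class playing the role of $\theta_S$ for that curve.

\emph{Euler classes.} A line bundle $\mathcal L$ of class $c+\sum n_h\theta_h$, with $c$ pulled back from the base, satisfies
$$e^{-c}\operatorname{ch}R\pi_*\mathcal L=\sum_{i=0}^{n_S}e^{i\psi}+\sum_{h\in\cP}(e^{T_h}-1)\,e^{\sum_{g\supsetneq h}n_gT_g}\sum_{j=0}^{n_h-1}\sum_{i=0}^je^{j\psi'_h+i\psi_h}.$$
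For $n<0$, the sum $\sum_{i=0}^n$ means $-\sum_{i=n+1}^{-1}$. To see this, use the product rule above to write
$$e^{\sum n_h\theta_h}=e^{n_S\theta_S}+\sum_{h\in\cP}(e^{n_h\theta_h}-1)\,e^{\sum_{g\supsetneq h}n_g\pi^*T_g}.$$
Then apply the exact sequences of the divisors $p$ and $C_h$, one power at a time.
\end{remark}

\end{document}
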